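# Gaussian fluctuations of minimum-weight T-joins on periodic graphs in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum weight of a $T$-join in a periodic graph of dimension $d\ge 3$ with independent edge weights, which may take either sign. We prove that its variance is asymptotically proportional to the volume and that it is asymptotically normal. We also show that the limiting weight per unit volume is continuously differentiable under a shift of the weights, which excludes a first-order transition at zero temperature. Special cases are negative-weight percolation and the ground state of the disordered dimer model on claw-free lattices. The proofs use a translation-covariant solution of the dual linear program and need no decay of correlations.

*Keywords.* Central limit theorem; $T$-join; cut packing; disordered dimer model; negative-weight percolation

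*AMS classification:* 60F05, 60K35, 82B44, 90C27.

## 1 Introduction

The ground state energy of a disordered lattice system typically has a variance of the order of the volume, see [16], and one expects it to be asymptotically normal. Proofs of normality usually show first that the ground state depends only locally on the disorder. This step is especially delicate in dimension $d\ge3$, where different phases may coexist. Coexistence does occur in the random-field Ising model, see [7], whereas the rounding theorem of [1] applies when $d\le2$.

Central limit theorems are known for several matching problems. The disordered monomer-dimer model is treated in [10] at positive temperature and in [9] at zero temperature on $\mathbb Z^d$. For sparse random graphs see [3] and [8], and for bipartite assignment and transport costs see [12] and [6]. In these problems either a vertex may stay unmatched, or the graph is bipartite. We consider a problem with a parity constraint at every vertex, whose linear programming description needs odd sets of unbounded size. To our knowledge, its limit law has not been determined in any dimension $d\ge3$. The closest earlier result is that of [9].

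To fix the setting, let $G=(V,E)$ be a simple, connected, locally finite graph on which $\mathbb Z^d$ acts freely by automorphisms, with finitely many orbits. Let $T\subset V$ be invariant under this action. For large even $L$, put $n=L^d$, and write $G_L=(V_L,E_L)$ and $T_L$ for the quotients by $L\mathbb Z^d$. Note that $|T_L|$ is even.

For an edge set $J$, let $\partial J$ be the set of vertices of odd degree in $J$. We call $J\subset E_L$ a *join* if $\partial J=T_L$. The edge weights $w_e$ are i.i.d. copies of a random variable $w_0$, about which we assume throughout:

**(A)** All moments of $w_0$ are finite, and $w_0$ has a bounded density $f$ that is continuous and positive on an open interval $I$ and vanishes outside $I$.

Normal, exponential and uniform weights satisfy (A). With $w(J)=\sum_{e\in J}w_e$, the quantity of interest is
$$F_L=\min\{w(J): J \text{ is a join}\}.\tag{1.1}$$
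The minimum is almost surely attained by a unique join, which we denote by $A$.

For $T=\emptyset$, (1.1) is the negative-weight percolation problem of [11]. On $\mathbb Z^2$, this problem is dual to the Edwards-Anderson spin glass, see [2]. On $\mathbb Z^3$, the quantity $2F_L-w(E_L)$ is the ground state energy of the random-plaquette $\mathbb Z_2$ gauge model (see [15]), minimized over twisted boundary conditions. If the weights are positive and $T$ is the set of vertices of odd degree, then $F_L+w(E_L)$ is the length of a shortest postman tour, see [4].

Our approach is to pass to the dual of (1.1), which is a packing of odd cuts. Dual solutions can be averaged, so there is an optimal one that is a translation-covariant function of the weights. Two cases then arise.

- If the sets containing a given vertex have finite total dual weight, a small resampling of the weights shows that nearly optimal joins nearly coincide.
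- Otherwise, two such joins differ in a typical box only along cheap cycles and one path. A box of side $r$ can then be switched from one join to the other at a cost of about $r$. For $d\ge3$, this is small compared with the fluctuations $r^{d/2}$.

The comparison of such a cost with the fluctuations is the idea behind [1]. A single path of disagreement also appears in the work of Newman and Stein [13] on the planar spin glass.

Section 2 derives the limit distribution of $F_L$ from a comparison theorem for nearly optimal joins, which is proved in Section 3. Section 4 deals with the energy density, and Section 5 with dimers. Section 6 lists the limitations of the results, and Section 7 collects auxiliary propositions.

## 2 The limit distribution of $F_L$

From now on $d\ge3$, and $L\to\infty$ through even values.

**Theorem 2.1.** *The limit $\sigma^2=\lim \operatorname{Var}(F_L)/n$ exists and is finite, and*
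$$\frac{F_L-\mathbb E F_L}{\sqrt n}\ \xrightarrow{\ \mathcal D\ }\ \mathrm N(0,\sigma^2).$$
*We have $\sigma^2>0$, except in the trivial case where $T=\emptyset$ and $w_0>0$ almost surely.*

We need some notation. After choosing orbit representatives, each vertex and each edge has a *position* in $\mathbb Z^d$. Distances and diameters refer to positions and to the maximum norm. The letters $C,c$ denote positive constants that may depend on $G$, $T$, $f$ and the test function $a$ introduced below. Two vertices at distance $r$ are joined by a path of at most $C(r+1)$ edges that stays within distance $C$ of the smallest box containing their positions.

For a cube $Q\subset\mathbb Z^d$, let $E(Q)$ be the set of edges with position in $Q$. A vertex is *interior* to $Q$ if all its edges belong to $E(Q)$. We assign i.i.d. weights to all of $E$ and identify $E_L$ with $E(\Lambda)$, where $\Lambda=\{0,\dots,L-1\}^d$. Put $\ell_e=|w_e|$.

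Let $F_Q$ be the minimum of $w(J)$ over those $J\subset E(Q)$ for which $\partial J$ and $T$ agree on the interior vertices of $Q$. Let $B_Q$ be the minimizer. Place a grid of $\lfloor L/K\rfloor^d$ disjoint cubes of side $K$, called *blocks*, in $\Lambda$. Summing over the blocks, put
$$Y_K=\sum_Q F_Q,\qquad B^\circ=\bigcup_Q B_Q .$$

By Proposition 7.1, there is a non-random connected subgraph $W$ of $G_L$ with at most $Cn(1/K+K/L)$ edges that contains all edges outside the blocks and all vertices not interior to a block. The set $\partial B^\circ\triangle T_L$ has even cardinality and lies in $W$. Changing $B^\circ$ on a subset of $W$ therefore produces a join $B^K$. Moreover, $A\cap E(Q)$ is feasible for $F_Q$. Hence
$$Y_K-\ell(W)\le F_L\le w(B^K)\le Y_K+\ell(W).\tag{2.1}$$
In particular, $\mathbb EF_L/n$ and $\mathbb EF_Q/K^d$ converge to a common limit $\beta$, as $L\to\infty$ and $K\to\infty$ respectively.

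We shall show that $F_L-Y_K$ has small variance. The following three notions are used.

- A join $B$, determined by $(w_e)_{e\in E_L}$, is a *$\delta$-competitor* if $\mathbb E[w(B)-F_L]\le\delta n$ and the following holds for all $e$ outside a non-random set of at most $\delta n$ edges: almost surely, $e\in B$ if and only if $w_e<\theta_e$, where $\theta_e\in[-\infty,\infty]$ depends only on the other weights. Exact minimizers have this threshold property. By (2.1), $B^K$ is a $\delta$-competitor with $\delta=C(1/K+K/L)$.
- A family $h=(h_e)_{e\in E_L}$ with $|h_e|\le1$ is *admissible* if there is a random set $\mathcal R\subset E_L$, independent of the weights, such that $h$ vanishes on $\mathcal R$ and is a function of $\mathcal R$ and $w_{\mathcal R}=(w_e)_{e\in\mathcal R}$.
- A *test function* is a function $b=(a\circ\Psi)/f$ on $I$, where $\Psi$ is the distribution function of $w_0$ and $a\in C_c^\infty(0,1)$. Test functions are bounded.

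**Theorem 2.2.** *For each test function $b$ and each $\varepsilon>0$, there are $\delta>0$ and $L_0$ such that*
$$\Big|\mathbb E\sum_{e\in E_L}h_e\,b(w_e)\big(\mathbf 1_A(e)-\mathbf 1_B(e)\big)\Big|\le\varepsilon n$$
*for all even $L\ge L_0$, all $\delta$-competitors $B$ and all admissible $h$.*

The proof is given in Section 3.

**Proof of Theorem 2.1.** Put $D=F_L-Y_K$. This function is 1-Lipschitz in each weight, and almost everywhere
$$\partial D/\partial w_e=\mathbf 1_A(e)-\mathbf 1_{B^\circ}(e).$$
Let $D=\sum_{M\subset E_L}D_M$ be its Hoeffding decomposition, and put
$$v_e(t)=\sum_{M\ni e}t^{|M|-1}\,\mathbb ED_M^2,\qquad 0\le t\le1 .$$
Then $\operatorname{Var}D=\sum_e\int_0^1v_e(t)\,dt$. The function $v_e$ is nondecreasing, and $v_e(1)\le\operatorname{Var}w_0$ by the Lipschitz property. Thus, for each $t<1$,
$$\operatorname{Var}D\le\sum_ev_e(t)+C(1-t)n.\tag{2.2}$$

Let $\mathcal R$ contain each edge independently with probability $t$. For $e\notin\mathcal R$, put $\varphi_e(s)=\mathbb E[D\mid\mathcal R,w_{\mathcal R},w_e=s]$. Then $\varphi_e$ is 1-Lipschitz, and
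$$(1-t)\,v_e(t)=\mathbb E\big[\mathbf 1\{e\notin\mathcal R\}\operatorname{Var}(\varphi_e(w_e)\mid\mathcal R,w_{\mathcal R})\big].$$
Given $\varepsilon>0$, Proposition 7.3 provides test functions $b_1,\dots,b_q$ for which the conditional variance is at most
$$\varepsilon+\sum_{j=1}^q\big|\mathbb E[b_j(w_e)\varphi_e'(w_e)\mid\mathcal R,w_{\mathcal R}]\big|.$$
Let $h^j_e$ be the sign of the $j$th conditional expectation if $e\notin\mathcal R$, and zero otherwise. Each family $h^j$ is admissible, and
$$(1-t)\sum_ev_e(t)\le\varepsilon|E_L|+\sum_{j=1}^q\mathbb E\sum_eh^j_e\,b_j(w_e)\big(\mathbf 1_A(e)-\mathbf 1_{B^\circ}(e)\big).$$

The sets $B^\circ$ and $B^K$ differ only on $W$. By Theorem 2.2, the last double sum, divided by $n$, tends to zero as first $L\to\infty$ and then $K\to\infty$. Letting $\varepsilon\to0$, and then $t\to1$ in (2.2), we obtain
$$\lim_{K\to\infty}\limsup_{L\to\infty}\frac{\operatorname{Var}(F_L-Y_K)}{n}=0.\tag{2.3}$$

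For fixed $K$, the variable $Y_K$ is a sum of i.i.d. terms. So $(Y_K-\mathbb EY_K)/\sqrt n$ converges in law to $\mathrm N(0,\sigma_K^2)$, and its variance converges to $\sigma_K^2=K^{-d}\operatorname{Var}F_Q$. By (2.3) and the triangle inequality in $L^2$, the sequences $\sigma_K^2$ and $\operatorname{Var}(F_L)/n$ have a common finite limit $\sigma^2$. The convergence in distribution follows from (2.3) as well.

It remains to show that $\sigma^2>0$. We first check that $\mathbb E|A|\ge cn$. If $T\neq\emptyset$, this holds because $|A|\ge|T_L|/2$. Suppose that $T=\emptyset$ and $\mathbb P(w_0<0)>0$. The graph $G$ contains a cycle, and $G_L$ contains $cn$ edge-disjoint translates of it. Selecting those on which all weights are negative gives $\mathbb EF_L\le-cn$. The Cauchy-Schwarz inequality then yields $\mathbb E|A|\ge cn$, with a smaller $c$.

By translation invariance, there are thus a constant $\alpha\in(0,1/2)$ and at least $n$ edges with $\mathbb P(e\in A)\ge2\alpha$. For such an edge, the function $s\mapsto\mathbb E[F_L\mid w_e=s]$ has the nonnegative, nonincreasing derivative $\mathbb P(e\in A\mid w_e=s)$. This derivative is at least $\alpha$ for $s\le s_0$, where $\Psi(s_0)=\alpha$. Consequently,
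$$\operatorname{Var}F_L\ge\sum_e\operatorname{Var}\mathbb E[F_L\mid w_e]\ge n\,\alpha^2\operatorname{Var}\min(w_0,s_0),$$
and the last variance is positive. ∎

**Remark 2.3.** By (2.3), the pair $(F_L,w(E_L))$, centred and divided by $\sqrt n$, is asymptotically bivariate normal. This gives Gaussian limits for the gauge model energy and the postman tour of Section 1.

## 3 Nearly optimal joins

This section contains the proof of Theorem 2.2. Let $B$ be a $\delta$-competitor. Terms $o(n)$ refer to $L\to\infty$ and are uniform in $B$ and $h$.

### 3.1 Odd cuts

Let $N=\{e:w_e<0\}$ and $T'=T\triangle\partial N$, and define $T'_L$ on the torus in the same way. If $J$ is a join, then $J'=J\triangle N$ satisfies $\partial J'=T'_L$ and $w(J)=w(N)+\ell(J')$.

Let $\mathcal U$ be the family of finite connected vertex sets of $G$. Call $U\in\mathcal U$ *odd* if $|U\cap T'|$ is odd, and write $\nabla U$ for the set of edges with exactly one end in $U$. Put
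$$\beta_*=\beta-|E/\mathbb Z^d|\;\mathbb E\min(w_0,0).$$
Proposition 7.2 provides translation-covariant measurable functions $z_U=z_U(w)\ge0$, $U\in\mathcal U$, which vanish unless $U$ is odd and satisfy
$$\sum_{U:\,e\in\nabla U}z_U\le\ell_e\quad(e\in E),\qquad\sum_{U\in\mathcal U/\mathbb Z^d}\mathbb Ez_U\ge\beta_*.\tag{3.1}$$

Let $\mathcal U_L$ consist of those $U\in\mathcal U$ whose vertices are all interior to $\Lambda$. Such a set has the same cut and the same parity in $G_L$ as in $G$. By (3.1),
$$\mathbb E\sum_{U\in\mathcal U_L}z_U\ge\beta_*n-o(n).$$
For $e\in E_L$, put $\gamma_e=\ell_e-\sum_{U\in\mathcal U_L:\,e\in\nabla U}z_U\ge0$. For a join $J$, define
$$\Gamma(J)=\ell(J')-\sum_{U\in\mathcal U_L}z_U=\sum_{e\in J'}\gamma_e+\sum_{U\in\mathcal U_L}z_U\big(|J'\cap\nabla U|-1\big).\tag{3.2}$$
If $U$ is odd, then $|J'\cap\nabla U|$ is odd, so all terms on the right are nonnegative. Moreover,
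$$\mathbb E\,\Gamma(J)\le\mathbb E[w(J)-F_L]+o(n).\tag{3.3}$$

Let $H=A\triangle B$. All degrees in $H$ are even. For $e\in H$, put $s_e=1$ if $e\in A'$ and $s_e=-1$ if $e\in B'$. Call an odd set $U\in\mathcal U_L$ *tight* if $|A'\cap\nabla U|=|B'\cap\nabla U|=1$. Define
$$\kappa_e=\ell_e-\sum_{U\text{ tight}:\ e\in\nabla U}z_U\ \ge 0.$$
If $U$ is odd but not tight, then
$$|H\cap\nabla U|\le2\big(|A'\cap\nabla U|+|B'\cap\nabla U|-2\big).$$
Together with (3.2), this gives
$$\sum_{e\in H}\kappa_e\le2\,\Gamma(A)+2\,\Gamma(B).\tag{3.4}$$

If $U$ is tight, then $H\cap\nabla U$ is either empty or consists of two edges of opposite sign. Hence, for every $P\subset H$,
$$\sum_{e\in P}s_e\ell_e=\sum_{e\in P}s_e\kappa_e+\sum_{U\text{ tight}}c_U(P)\,z_U.\tag{3.5}$$
Here $c_U(P)=\sum_{e\in P\cap\nabla U}s_e$ belongs to $\{-1,0,1\}$, and it vanishes unless $|U\cap\partial P|$ is odd.

Finally, define the *depth* of $v\in V$ as $\sum_{U\ni v}z_U$. By (3.1), the sets that contain one given vertex but not another have finite total weight. So the depth is finite at all vertices or at none. By ergodicity, one of these alternatives holds almost surely.

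### 3.2 Finite depth

In this case we prove more, namely that $\mathbb E|H|\le\varepsilon n$ if $\delta$ is small and $L$ is large. Since $b$ is bounded, this implies Theorem 2.2.

Fix $\tau\in(0,1)$. Given $w$, draw independent weights $\tilde w_e$, $e\in E$. The law of $\tilde w_e$ is that of $w_0$ conditioned on the interval $(j\tau,(j+1)\tau)$, $j\in\mathbb Z$, that contains $w_e$. Then $\tilde w$ has the same law and the same signs as $w$. A tilde marks quantities computed from $\tilde w$, with $A$ and $B$ kept fixed. The set $N$, the signs $s_e$ and the tight sets are unchanged.

Suppose that $e$ has the threshold property for $B$, and condition on the weights $w_{e'}$, $e'\ne e$. Only the interval containing $\theta_e$ contributes to $\mathbb E[\mathbf 1_B(e)(\tilde w_e-w_e)]$, and it contributes at most $\tau^2\sup f$. Each exceptional edge contributes at most $\tau$. The same argument applies to $A$. Using (3.3) and (3.4) for both $w$ and $\tilde w$, we get
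$$\mathbb E\sum_{e\in H}(\kappa_e+\tilde\kappa_e)\le C(\tau^2+\delta)n+o(n).\tag{3.6}$$

Put $\eta(v)=\sum_{U\ni v}|\tilde z_U-z_U|$ and $\omega(\tau)=\max_v\mathbb E\min(\eta(v),1)$. We claim that
$$\omega(\tau)\to0\quad\text{as }\tau\to0.\tag{3.7}$$
Each $z_U$ is integrable, so it can be approximated in $L^1$ by bounded continuous functions of finitely many weights. Since $\tilde w$ has the law of $w$ and $|\tilde w_e-w_e|\le\tau$, we have $\tilde z_U\to z_U$ in $L^1$. Only finitely many $U\ni v$ have diameter at most $r$. The sums of $z_U$ and of $\tilde z_U$ over the remaining $U\ni v$ have the same law, and they tend to zero in probability as $r\to\infty$ because the depth is finite. This proves (3.7).

Let $\lambda\in(0,1/2)$, $\tau^2\le\lambda$ and $m=\lceil\lambda/\tau^2\rceil$. Decompose $H$ into edge-disjoint cycles, by a rule that depends only on $w$. A cycle with at most $2m$ edges is a *piece*. Cut each longer cycle into paths with between $m$ and $2m$ edges, after an independent uniform rotation of the cutting pattern. These paths are pieces too. Given $w$ and $\tilde w$, the expected number of pieces that end at a given vertex is at most $C/m$.

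For a piece $P$, put $\xi(P)=\sum_{e\in P}s_e(\tilde\ell_e-\ell_e)$. Subtracting the two versions of (3.5) gives
$$|\xi(P)|\le\sum_{v\in\partial P}\eta(v)+\sum_{e\in P}(\kappa_e+\tilde\kappa_e),$$
where $\eta(v)$ is read as zero if $v$ is not interior to $\Lambda$. By (3.6),
$$\mathbb E\sum_P\min(|\xi(P)|,1)\le Cn\Big(\frac{\omega(\tau)}m+\tau^2+\delta\Big)+o(n).\tag{3.8}$$

For a lower bound, call $e$ *regular* if $\operatorname{Var}(\tilde w_e\mid w)\ge\tau^2/20$. Since $f$ is continuous and positive on $I$, the probability $\omega_1(\tau)$ that an edge is not regular tends to zero as $\tau\to0$.

Condition on $w$ and on the pieces, and suppose that $P$ has $k\ge1$ regular edges. The summands of $\xi(P)$ are independent, and each ranges over an interval of length $\tau$. The variance $u$ of $\xi(P)$ satisfies $k\tau^2/20\le u\le1$. Proposition 7.4 therefore shows that the conditional expectation of $\min(|\xi(P)|,1)$ is at least
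$$c\,\tau\sqrt k\ \ge\ c\,\tau k/\sqrt{2m}.$$
Summing over the pieces and comparing with (3.8), we arrive at
$$\limsup_{L\to\infty}\frac{\mathbb E|H|}{n}\le C\Big(\frac{\omega(\tau)}{\sqrt\lambda}+\sqrt\lambda+\frac\delta{\tau^2}+\omega_1(\tau)\Big),$$
uniformly in $B$. The right-hand side is made small by choosing first $\lambda$, then $\tau$, and then $\delta$.

### 3.3 Infinite depth

By scaling, we may assume that the function $a$ defining $b$ satisfies $|a'|\le1$. Place a grid of $\lfloor L/r\rfloor^d$ disjoint cubes of side $r$, called *boxes*, in $\Lambda$. For a box $Q$, let $V(Q)$ be the set of ends of the edges in $E(Q)$, and put $p=|E(Q)|$.

Fix $v\in V(Q)$. The sets containing $v$ have infinite total weight, whereas those containing $v$ but not all of $V(Q)$ have finite total weight. Hence, almost surely, some $U\supset V(Q)$ has $z_U>0$. Given $\varepsilon_1>0$, choose $r_1$ and $\zeta>0$ such that, with probability at least $1-\varepsilon_1$, there is such a set with $\operatorname{diam}U\le r_1$ and $z_U\ge\zeta$.

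Call $Q$ *good* if its distance from the complement of $\Lambda$ exceeds $r_1+C$ and there is a set $U$ as above with two further properties: $U$ is tight, and the sum of $\kappa_e$ over the edges of $H$ with both ends in $U$ is at most $1$.

A non-tight set with $z_U\ge\zeta$ contributes at least $2\zeta$ to $\Gamma(A)+\Gamma(B)$. Each set of diameter at most $r_1$, and each edge, is relevant to a bounded number of boxes. By (3.3) and (3.4), the expected proportion of boxes that are not good is therefore at most
$$\varepsilon_1+C(r,r_1,\zeta)\,\delta+o(1).\tag{3.9}$$

Let $Q$ be good, and decompose $H$ into edge-disjoint cycles. Since $|H\cap\nabla U|\le2$, at most one of these cycles crosses $\nabla U$, and its part inside $U$ is a path. Take the shortest subpath of this path that contains all its edges in $E(Q)$. Let $P$ be the union of this subpath, which may be empty, and all cycles lying inside $U$. Then $P\supset H\cap E(Q)$, and $\partial P$ is either empty or a pair $\{x,y\}\subset V(Q)$.

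In the second case, let $\pi$ be a path from $x$ to $y$ with at most $Cr$ edges that stays within distance $C$ of $Q$. In the first case, let $\pi=\emptyset$. Then
$$J_Q=A\triangle P\triangle\pi$$
is a join that agrees with $B$ on $E(Q)\setminus\pi$. The cut of every set that contains exactly one of $x,y$ meets $\pi$. Hence (3.1) and (3.5) give
$$w(J_Q)-F_L\le\Big|\sum_{e\in P}s_e\ell_e\Big|+\ell(\pi)\le1+2\ell(\pi).$$

If $Q$ is not good, put $J_Q=A$. By (A), the expected maximum of $\ell_e$ over the edges within distance $C$ of $Q$ is at most $Cr^{1/4}$. Thus
$$\mathbb E[w(J_Q)-F_L]\le Cr^{5/4}.$$

We apply Proposition 7.5 to each box, with $J=J_Q$ and $t=\lambda/\sqrt p$. Replacing $\mathbf 1_{J_Q}$ by $\mathbf 1_B$ causes an error of at most $Cr$ on a good box and at most $Cp$ on any other box. Only $o(n)$ edges lie outside the boxes. Summing over the boxes and using (3.9), we obtain
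$$\frac1n\,\mathbb E\sum_eh_e\,b(w_e)\big(\mathbf 1_A(e)-\mathbf 1_B(e)\big)
\le C\Big(\frac{r^{5/4-d/2}}\lambda+\lambda+\omega_2(t)+r^{1-d}+\varepsilon_1\Big)+C(r,r_1,\zeta)\,\delta+o(1).$$
Since $d\ge3$, the exponent $5/4-d/2$ is negative. The right-hand side is made small by choosing $\lambda$, $r$, $\varepsilon_1$ and $\delta$, in this order. The same bound holds for $-h$, which completes the proof of Theorem 2.2. ∎

## 4 The energy density

For $\mu\in\mathbb R$, the weights $w_e+\mu$ again satisfy (A). Let $F_L(\mu)$ be the corresponding minimum and $A_\mu$ the minimizer. The limit $\beta(\mu)=\lim\mathbb EF_L(\mu)/n$ is a concave function of $\mu$. A point where it fails to be differentiable would be a first-order transition.

**Theorem 4.1.** *The function $\beta$ is continuously differentiable on $\mathbb R$. For every $\mu$,*
$$\lim_{L\to\infty}\frac{\mathbb E|A_\mu|}{n}=\beta'(\mu).$$

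**Proof.** It suffices to consider $\mu=0$, since a differentiable concave function has a continuous derivative. For $\nu\neq0$, optimality gives
$$\nu|A_\nu|\le F_L(\nu)-F_L(0)\le\nu|A|,\tag{4.1}$$
as well as $w(A_\nu)-F_L\le|\nu|\,|E_L|$. Thus $A_\nu$ is a $C|\nu|$-competitor.

We use Theorem 2.2 with $\mathcal R=\emptyset$ and $h\equiv1$. The quantity
$$\mathbb E|1-b(w_0)|=\int_I|f-a\circ\Psi|$$
can be made arbitrarily small by the choice of $a$. Hence
$$\lim_{\nu\to0}\limsup_{L\to\infty}\frac{\big|\mathbb E|A_\nu|-\mathbb E|A|\big|}{n}=0 .$$
In view of (4.1),
$$\lim_{\nu\to0}\limsup_{L\to\infty}\Big|\frac{\beta(\nu)-\beta(0)}\nu-\frac{\mathbb E|A|}n\Big|=0 .$$
So the difference quotients and $\mathbb E|A|/n$ converge to the same limit. ∎

**Remark 4.2.** In negative-weight percolation, long loops are observed numerically to appear at a critical strength of the disorder, see [11]. By Theorem 4.1, the mean density of edges covered by loops is a continuous function of the shift $\mu$, also at any such critical point.

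## 5 Disordered dimers

A graph is *claw-free* if, among any three neighbours of a vertex, two are adjacent. All line graphs are claw-free. A three-dimensional example is the pyrochlore lattice, which is the line graph of the diamond lattice and is not bipartite.

**Corollary 5.1.** *Let $G$ be claw-free, and suppose that the weights satisfy (A) and are bounded. Then $G_L$ has a perfect matching for all large even $L$. The minimum weight $M_L$ of a perfect matching satisfies $\operatorname{Var}(M_L)/n\to\sigma^2\in(0,\infty)$ and*
$$\frac{M_L-\mathbb EM_L}{\sqrt n}\ \xrightarrow{\ \mathcal D\ }\ \mathrm N(0,\sigma^2).$$

**Proof.** For large $L$, the graph $G_L$ is claw-free. Suppose that $|w_0|\le q$, and take $T=V$ and $\mu=4q$.

Assume that some vertex $v$ has degree at least three in $A_\mu$. Two of its neighbours in $A_\mu$, say $x$ and $y$, are adjacent in $G_L$. Taking the symmetric difference of $A_\mu$ with the triangle $vxy$ changes the shifted weight by at most $5q-2\cdot3q<0$, which contradicts optimality.

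All degrees in $A_\mu$ are odd, so $A_\mu$ is a perfect matching. Every perfect matching is a join with $|V_L|/2$ edges. Hence $M_L=F_L(\mu)-\mu|V_L|/2$, and Theorem 2.1 applies. ∎

## 6 Conclusion

For minimum-weight $T$-joins on periodic graphs of dimension $d\ge3$, we have obtained the variance asymptotics, a central limit theorem and the absence of first-order transitions. The results hold for every weight law satisfying (A), with no restriction to weak or strong disorder.

Several questions are not settled here. The argument of Section 3.3 fails for $d=2$. In the case of infinite depth we compare joins only after averaging, so we do not prove that the infinite-volume ground state is unique. The dual solution is obtained by compactness, and the method gives no rate of convergence. Finally, Corollary 5.1 does not cover perfect matchings on lattices with claws, such as the face-centred cubic lattice.

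## 7 Appendix: Auxiliary results

**Proposition 7.1.** *(a) For each partition of $\mathbb Z^d$ into a grid of cubes of side $k$, there is an infinite connected subgraph $W^k$ of $G$ that contains every vertex not interior to one of the cubes. It has at most $CK^d/k$ edges in any cube of side $K\ge k$.*

*(b) For $L\ge K+C$, there is a subgraph $W$ of $G_L$ with the properties stated before (2.1).*

**Proof.** Choose $c_0\ge1$ such that each edge is within distance $c_0$ of its ends. Let $\Sigma$ be the set of points of $\mathbb Z^d$, or of the torus in (b), whose $c_0$-neighbourhood is not contained in a single cube of the grid. Since $d\ge2$, the set $\Sigma$ is connected under nearest-neighbour steps. It contains the positions of all non-interior vertices and of all edges outside the cubes.

Take all edges with position in $\Sigma$. Add a path of bounded length between any two vertices that are within distance $c_0+1$ of a common point of $\Sigma$. The resulting graph is connected, and its edges lie within distance $C$ of $\Sigma$. This gives the stated bounds. ∎

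**Proposition 7.2.** *There are translation-covariant measurable functions $z_U(w)\ge0$, $U\in\mathcal U$, that vanish unless $U$ is odd and satisfy (3.1) almost surely.*

**Proof.** We use the theorem of Edmonds and Johnson, see [4] and [14, Chapter 29]. Consider a finite connected graph with lengths $\ell\ge0$ and a vertex set $S$ of even cardinality. Then the minimum of $\ell(J)$ subject to $\partial J=S$ equals the maximum of $\sum_Uz_U$. The maximum is taken over nonnegative weights on the sets $U$ with $|U\cap S|$ odd, subject to $\sum_{U:e\in\nabla U}z_U\le\ell_e$ for each edge $e$.

Let $Q$ be a cube of side $K$. In the graph formed by $E(Q)$, identify all non-interior vertices to a single root. Let $S$ consist of the interior vertices in $T'$, together with the root if this is needed to make $|S|$ even. The theorem yields a packing of total weight $F_Q-w(N\cap E(Q))$.

Passing to complements, we may assume that no set contains the root. Replacing each set by one of its odd connected components only shrinks its cut, so we may also assume that all sets belong to $\mathcal U$. We select such a packing measurably, by the same rule in all translates of $Q$.

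Do this in every cube of a grid of side $K$. The cuts used in different cubes are edge-disjoint, so the first condition in (3.1) holds. Averaging over the $K^d$ translates of the grid gives a covariant family $z^K$ that satisfies this condition, and
$$\sum_{U\in\mathcal U/\mathbb Z^d}\mathbb Ez^K_U=K^{-d}\,\mathbb E\big[F_Q-w(N\cap E(Q))\big]\to\beta_* .$$

We next show that large sets carry little weight. Let $k\le K$. A connected set whose vertices are all interior to cubes of a grid of side $k$ consists of interior vertices of a single such cube. Therefore each $U\in\mathcal U$ with $\operatorname{diam}U>k+2c_0$ contains a vertex of $W^k$. As $W^k$ is infinite and connected, it has an edge in $\nabla U$. The total weight of such sets in the packing for $Q$ is thus at most $\ell(W^k\cap E(Q))$. It follows that
$$\sum_{\substack{U\in\mathcal U/\mathbb Z^d\\ \operatorname{diam}U>k+2c_0}}\mathbb Ez^K_U\le\frac Ck\qquad(K\ge k).\tag{7.1}$$

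For each $U$, the sequence $z^K_U\le\ell(\nabla U)$ is bounded in $L^2$. Along a subsequence, it converges weakly to a limit $z_U$, simultaneously for a representative of each class in $\mathcal U/\mathbb Z^d$. We define the other $z_U$ by translation.

Nonnegativity, vanishing when $U$ is not odd, and the packing inequalities for finite subfamilies are closed convex conditions, so they pass to the limit. Only finitely many classes have diameter at most $k+2c_0$. Hence (7.1) gives $\sum_{U\in\mathcal U/\mathbb Z^d}\mathbb Ez_U\ge\beta_*-C/k$ for every $k$. ∎

**Proposition 7.3.** *For each $\varepsilon>0$, there are test functions $b_1,\dots,b_q$ such that every 1-Lipschitz function $\varphi$ on $I$ satisfies*
$$\operatorname{Var}\varphi(w_0)\le\varepsilon+\sum_{j=1}^q\big|\mathbb E[b_j(w_0)\varphi'(w_0)]\big| .$$

**Proof.** The 1-Lipschitz functions that vanish at a fixed point of $I$ form a compact set under locally uniform convergence. On this set, $\operatorname{Var}\varphi(w_0)$ is continuous and bounded. For each test function, the functional
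$$\mathbb E[b(w_0)\varphi'(w_0)]=\int_I(a\circ\Psi)\,\varphi'$$
is continuous. If all these functionals vanish at $\varphi$, then $\varphi$ is constant.

Hence finitely many of them have no common zero on the compact set $\{\operatorname{Var}\varphi(w_0)\ge\varepsilon\}$. Multiplying the corresponding test functions by a large constant gives the assertion. ∎

**Proposition 7.4.** *Let $\xi$ be a finite sum of independent random variables, each ranging over an interval of length $\tau$. If $u=\operatorname{Var}\xi\ge\tau^2/20$, then $\mathbb P(|\xi|\ge\sqrt u/2)\ge1/104$.*

**Proof.** Let $X=\xi-\xi^*$, where $\xi^*$ is an independent copy of $\xi$. Then $\mathbb EX^2=2u$ and $\mathbb EX^4\le12u^2+2u\tau^2\le52u^2$. By the Paley-Zygmund inequality, $\mathbb P(|X|\ge\sqrt u)\ge1/52$. On this event, $|\xi|$ or $|\xi^*|$ is at least $\sqrt u/2$. ∎

**Proposition 7.5.** *Let $b=(a\circ\Psi)/f$ be a test function with $|a'|\le1$. Let $Q\subset\Lambda$ be a cube, $p=|E(Q)|$, $\lambda\in(0,1)$ and $t=\lambda/\sqrt p$. For every admissible $h$ and every random join $J$,*
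$$\mathbb E\sum_{e\in E(Q)}h_e\,b(w_e)\big(\mathbf 1_A(e)-\mathbf 1_J(e)\big)\le\frac{\mathbb E[w(J)-F_L]}t+p\,\big(C\lambda+\omega_2(t)\big).$$
*Here $\omega_2$ depends only on $a$ and $f$, and $\omega_2(t)\to0$ as $t\to0$.*

**Proof.** Condition on $\mathcal R$ and on all weights outside $E(Q)\setminus\mathcal R$, and write $\mathbb E_*$ for the conditional expectation. The family $h$ is then fixed. The variables $u_e=\Psi(w_e)$, $e\in E(Q)\setminus\mathcal R$, are independent and uniform on $(0,1)$. All sums and products below run over these edges.

Put $w^t_e=\Psi^{-1}(u_e+t\,h_e\,a(u_e))$, leave the other weights unchanged, and let $F^t$ be the resulting minimum. The function $\Psi^{-1}$ is continuously differentiable on $(0,1)$, and $a$ has compact support. Hence
$$|w^t_e-w_e|\le Ct,\qquad|w^t_e-w_e-t\,h_e\,b(w_e)|\le t\,\omega_2(t).$$
Since $J$ is feasible for the new weights,
$$F^t-F_L\le w(J)-F_L+t\sum_eh_e\,b(w_e)\mathbf 1_J(e)+t\,p\,\omega_2(t).\tag{7.2}$$

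Each map $u\mapsto u+th_ea(u)$ is a diffeomorphism of $(0,1)$. With
$$Z=\prod_e\big(1+th_ea'(u_e)\big),\qquad Z_1=t\sum_eh_ea'(u_e),$$
a change of variables gives $\mathbb E_*[F^tZ]=\mathbb E_*F_L$. Therefore
$$\mathbb E_*[F^t-F_L]=-\mathbb E_*[F_LZ_1]-\mathbb E_*[F_L(Z-1-Z_1)]-\mathbb E_*[(F^t-F_L)(Z-1)].\tag{7.3}$$

Integration by parts in $u_e$ shows that the first term on the right equals
$$t\,\mathbb E_*\sum_eh_e\,b(w_e)\mathbf 1_A(e).$$
The variables $a'(u_e)$ are independent and centred. Expanding the product $Z$, we find that $Z-1-Z_1$ is centred and that
$$\mathbb E_*(Z-1)^2\le e^{\lambda^2}-1\le2\lambda^2,\qquad\mathbb E_*(Z-1-Z_1)^2\le e^{\lambda^2}-1-\lambda^2\le\lambda^4 .$$

The conditional variance of $F_L$ is at most $p\operatorname{Var}w_0$ by the Efron-Stein inequality [5], and $|F^t-F_L|\le Ctp$. By the Cauchy-Schwarz inequality, each of the last two terms in (7.3) has absolute value at most $C\lambda^2\sqrt p=C\lambda tp$. Combining (7.2) and (7.3), taking expectations and dividing by $t$ completes the proof. ∎
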